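# A short proof of Main's memory bounds for Nash equilibria on arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Main proved that in multiplayer reachability, shortest-path, safety, Büchi and co-Büchi games on arbitrary graphs, every Nash equilibrium can be replaced by a finite-memory one that is no worse for any player. In the first three classes the memory depends only on the number of players. We give a short, self-contained proof of this theorem with all its bounds. The proof uses no determinacy theorem, no game values and no characterisation of equilibrium outcomes. We also reduce the bound for safety games from quadratic to linear, and show that the bound for reachability games is exact.

## 1. The theorem

**Games.** An *arena* is a directed graph $(V,E)$ in which every vertex has a successor, with an initial vertex $v_0$ and a partition $V=V_1\cup\dots\cup V_n$ among $n$ players. The graph and its degrees may be infinite. Paths may repeat vertices. A *history* is a finite path from $v_0$, and a *play* is an infinite path from $v_0$. If a path $\eta$ starts where $h$ ends, $h\cdot\eta$ is the path obtained by gluing them at that vertex.

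Player $i$ has a target $T_i\subseteq V$ and minimises a cost $c_i$, defined on infinite paths. All players have costs of the same type, which is one of the following.

- **Shortest-path.** There is a weight function $w:E\to\mathbb N$, common to all players. The cost is the weight of the shortest prefix ending in $T_i$, or $\infty$ if there is none.
- **Reachability.** This is the case $w=0$.
- **Safety, Büchi, co-Büchi.** The cost is $0$ if $T_i$ is visited never, infinitely often, or finitely often, respectively. Otherwise it is $\infty$.

A player *wins* a path if their cost is finite, and *loses* it otherwise. We call shortest-path, reachability and safety games *first-visit games*.

**Equilibria.** A *profile* $\sigma$ maps each history to a successor of its last vertex. Its *outcome* $\pi$ is the play that always follows $\sigma$. An *$i$-play* or *$i$-history* of $\sigma$ is one that follows $\sigma$ at all vertices outside $V_i$. The profile is a *(Nash) equilibrium* if $c_i(\xi)\ge c_i(\pi)$ for every player $i$ and every $i$-play $\xi$.

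**Memory.** A *machine* has a finite set of states, one of them initial. On reading a vertex $v$ in state $q$, it passes to a state $q'$ and *recommends* a successor $v'$ of $v$, both determined by $(q,v)$. A machine defines a profile: feed it the history and take its last recommendation. Each player can run a copy, so each strategy of this profile has memory at most the number of states. These are the vertex-update Mealy machines of [6].

**Theorem 1 (Main [6]).** *Let $\sigma$ be an equilibrium with outcome $\pi$. Let $\ell$ be the number of players who lose $\pi$. Let $k\le n$ be the number of positive times at which $\pi$ visits some $T_i$ for the first time. Then there is a finite-memory equilibrium whose outcome $\rho$ satisfies $c_i(\rho)\le c_i(\pi)$ for all $i$, with the following guarantees.*

| Game | Memory at most | Winners of $\rho$ |
|---|---|---|
| Reachability | $\max(1,\ell)\max(1,k)\le n^2$ | those of $\pi$ |
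| Shortest-path | $n(k+2)\le n^2+2n$ | those of $\pi$ |
| Safety | $\max(1,\ell)(k+2)\le n^2+2n$ | at least those of $\pi$ |
| Büchi | $\lvert V\rvert+n^2+n$ if $V$ is finite | those of $\pi$ |
| Co-Büchi | $\lvert V\rvert+2n$ if $V$ is finite | at least those of $\pi$ |

## 2. Previous work and what is new

On finite arenas, finite-memory equilibria are classically built by storing the whole outcome and punishing the first player to leave it [2, 3]. The memory then depends on the arena. Theorem 1 gave the first arena-independent bounds. Main also showed that no such bound exists for Büchi or co-Büchi games, a separate result that we do not reprove. Later work [1] constructs memoryless randomised equilibria on finite arenas, but these need not match a given equilibrium.

To my knowledge, the only previous proof of Theorem 1 is Main's. It has four layers:

1. An analysis of zero-sum games. This uses memoryless determinacy for the qualitative objectives and Gale–Stewart determinacy for shortest paths. It also needs substitutes for optimal punishing strategies, which may not exist.
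2. Three characterisations of equilibrium outcomes by values and winning regions.
3. Five lemmas that put an outcome in a normal form and show that it is still an equilibrium outcome.
4. Six machine constructions, each with its own equilibrium proof.

The proof below consists of two short lemmas and their application. It rests on three changes.

- **Punishments are copied from the given equilibrium** (Lemma 2). The profile $\sigma$ already deters every deviation, so we only have to make its threats memoryless. This replaces layers 1 and 2.
- **The machine tolerates a set of plays, one of which is best for all players at once.** It recommends that play and punishes anyone who leaves the set (Lemma 3). We never need to show beforehand that the new play is an equilibrium outcome. One equilibrium proof serves all five classes, and one more paragraph gives the sharper count for reachability.
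- **Büchi games use a round-robin counter.** Main's separate construction for outcomes without a recurring vertex becomes unnecessary.

Several ingredients are borrowed. The design of the memory is Main's: record a segment and the last mover, ignore deviations inside the segment, enforce a prefix exactly in (co-)Büchi games, and punish only temporarily in reachability games. Copying a strategy at a history of least rank is a known technique for zero-sum games; see [4] and [7, Theorem 3.2]. Punishment by trigger strategies goes back to repeated games [5], and the round-robin counter is folklore. No result of these papers is assumed.

Section 5 contains two complements that appear to be new. They are not needed for Theorem 1.

## 3. Two lemmas

Fix an equilibrium $\sigma$ with outcome $\pi=v_0v_1\dots$, and let $P$ be the set of vertices of $\pi$. Write $\pi_{\le t}=v_0\dots v_t$ and $\pi_{\ge t}=v_tv_{t+1}\dots$.

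### Memoryless punishments

Given a map $\tau_i$ that assigns a successor to each vertex, a *$\tau_i$-path* is an infinite path that moves from $u$ to $\tau_i(u)$ whenever $u\notin V_i$.

**Lemma 2.** *For each player $i$ there is a map $\tau_i$ such that*
$$c_i(\eta)\ge c_i(\pi_{\ge t})$$
*for every $t$ and every $\tau_i$-path $\eta$ from $v_t$. In first-visit games, this is asserted only when $\pi_{\le t}$ avoids $T_i$.*

*Proof.* Let $H$ be the set of $i$-histories of $\sigma$. In first-visit games, keep only those that avoid $T_i$ except possibly at their last vertex. Below we give each $h\in H$ an ordinal rank $r(h)$.

For each vertex $u$ at which some history of $H$ ends, choose such a history $h_u$ of least rank, and put
$$\tau_i(u)=\sigma(h_u),\qquad R(u)=r(h_u).$$
Elsewhere $\tau_i$ is arbitrary.

Since $\pi_{\le t}\in H$, the history $h_{v_t}$ is defined. Let $uu'$ be an edge of $\eta$ such that $h_u$ is defined and, in first-visit games, $u\notin T_i$. Either $u\in V_i$ or $u'=\sigma(h_u)$, so $h_uu'\in H$. Hence $h_{u'}$ is defined and
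$$R(u')\le r(h_uu').\tag{1}$$
By induction, (1) holds along all of $\eta$ or, in first-visit games, up to its first visit to $T_i$.

*Shortest-path and reachability.* Let $r(h)$ be the weight $w(h)$. Then (1) says $R(u')\le R(u)+w(uu')$. We may assume that $\eta$ meets $T_i$, first at $z$. The history $h_z$ extends to an $i$-play of cost $R(z)$, so $c_i(\pi)\le R(z)$. Summing along $\eta$ gives
$$w(\pi_{\le t})+c_i(\pi_{\ge t})=c_i(\pi)\le R(z)\le R(v_t)+c_i(\eta)\le w(\pi_{\le t})+c_i(\eta),$$
as required.

In the other games there is nothing to prove if $i$ wins $\pi$. So suppose that $i$ loses $\pi$, and hence loses every $i$-play. We show that $i$ loses $\eta$. Recall that a relation $\succ$ on $H$ with no infinite chain $h_0\succ h_1\succ\cdots$ has an ordinal rank function $r(h)=\sup\{r(h')+1:h\succ h'\}$.

*Safety and co-Büchi.* Put $h\succ h'$ if $h'$ extends $h$ by one vertex, which is outside $T_i$. An infinite chain in $H$ would give an $i$-play won by $i$, so we can take $r$ to be the rank function of $\succ$. By (1), $R(u')<R(u)$ whenever $u'\notin T_i$. Ordinals cannot decrease forever. So $\eta$ visits $T_i$, and in the co-Büchi case it does so infinitely often.

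*Büchi.* Put $h\succ h'$ if $h'$ properly extends $h$ and ends in $T_i$. Again an infinite chain would give an $i$-play won by $i$, so let $r$ be the rank function. Since $hu'\succ h'$ implies $h\succ h'$, we have $r(hu')\le r(h)$, and the inequality is strict if $u'\in T_i$. By (1), $R$ never increases along $\eta$ and drops at each move into $T_i$. So $\eta$ visits $T_i$ finitely often. ∎

### Enforcing a best tolerated play

A *guide* is a machine with state set $Q$, initial state $q_0$, and a *zone* $Z_q\subseteq V$ for each state $q$, such that:

- $v_0\in Z_{q_0}$;
- on reading a vertex of $Z_q$ in state $q$, the machine recommends a vertex in the zone of its new state.

A history or play is *tolerated* if each of its vertices lies in the zone of the state in which it is read. In particular, the guide's own outcome is tolerated. What a guide does outside its zones is irrelevant.

Let $I=\{i:c_i(\pi)>0\}$, or $I=\{1\}$ if that set is empty. Then $|I|\le n$, and $|I|=\max(1,\ell)$ in the four classes whose costs are $0$ or $\infty$. Fix a *blame* map $b:V\to I$ such that $b(v)=i$ whenever $i\in I$ and $v\in V_i$.

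**Lemma 3.** *Let $\rho$ be the outcome of a guide. Suppose that for every player $i$:*

**(A)** *$c_i(\rho)\le c_i(\xi)$ for every tolerated play $\xi$, and for $\xi=\pi$;*

**(B)** *$c_i(\rho)\le c_i(h\cdot\eta)$ for every tolerated history $h$ and every $\tau_i$-path $\eta$ from its last vertex.*

*Then $\rho$ is the outcome of an equilibrium defined by a machine with $|I|(|Q|+1)$ states.*

*Proof.* The state set is $(Q\times I)\cup I$, and the initial state is $(q_0,b(v_0))$. There are two rules.

1. On reading $v\in Z_q$ in state $(q,i)$, recommend what the guide recommends and pass to $(q',b(v))$, where $q'$ is the guide's new state.
2. On reading $v\notin Z_q$ in state $(q,i)$, or any $v$ in state $i$, recommend $\tau_i(v)$ and pass to state $i$.

The outcome is $\rho$. A player $i\notin I$ cannot improve, since $c_i(\rho)\le c_i(\pi)=0$. So let $i\in I$, and let $\xi$ be an $i$-play of this machine. If $\xi$ is tolerated, apply (A).

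Otherwise, let $h$ be the longest tolerated prefix of $\xi$, and let $u$ be its last vertex. Following the recommendation at $u$ would have been tolerated, so $\xi$ did not follow it. Hence $u\in V_i$ and $b(u)=i$. From the next vertex on, the machine therefore recommends according to $\tau_i$. Thus $\xi=h\cdot\eta$ for a $\tau_i$-path $\eta$, and (B) applies. ∎

## 4. Proof of Theorem 1

### 4.1 Shortest-path and safety games

Let $t_1<\dots<t_k$ be the positive times at which $\pi$ first visits some target. Put $t_0=0$ and $t_{k+1}=\infty$. For $0\le j\le k$, let
$$x_j=v_{t_j},\qquad Y_j=\{v_t: t_j\le t<t_{j+1}\}.$$
Let $Z_j=Y_j\cup\{x_{j+1}\}$ for $j<k$, and let $Z_k=Y_k$. Note that $x_{j+1}\notin Y_j$, because $x_{j+1}$ lies in a target not visited before time $t_{j+1}$.

Every vertex of $Y_j$ has a successor in $Z_j$, as $\pi$ shows. Let $f_j:Y_j\to Z_j$ select such successors; we specify the choice below.

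The guide has states $0,\dots,k$, initial state $0$, and zones $Z_j$. In state $j$:

- on reading $v\in Y_j$, it stays in state $j$ and recommends $f_j(v)$;
- on reading $x_{j+1}$, it passes to state $j+1$ and recommends $f_{j+1}(x_{j+1})$.

So a path from $x_0$ is tolerated exactly when it stays in $Y_0$ until it moves to $x_1$ (if ever), then stays in $Y_1$ until it moves to $x_2$ (if ever), and so on. In particular, $\pi$ is tolerated. The *level* of a tolerated history is the guide's state after reading it.

If $\pi$ first meets $T_i$ at time $t_j$, then $x_j\in T_i$ and $Y_0,\dots,Y_{j-1}$ avoid $T_i$. Also, tolerated paths stay in $P$. This gives:

> $(*)$ If $\pi$ first meets $T_i$ at time $t_j$, then a tolerated path first meets $T_i$ if and when it reaches level $j$. If $\pi$ avoids $T_i$, so does every tolerated path.

**Condition (B) follows from (A).** Let $h$ be a tolerated history of level $j$. It ends in $v_t$ for some $t$ with $t_j\le t<t_{j+1}$. The history $\pi_{\le t}$ also has level $j$, so $h\cdot\pi_{\ge t}$ is tolerated. We claim that every $\tau_i$-path $\eta$ from $v_t$ satisfies
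$$c_i(h\cdot\eta)\ \ge\ c_i(h\cdot\pi_{\ge t})\ \ge\ c_i(\rho).$$
The second inequality is (A). The first is an equality if $h$ meets $T_i$. Otherwise $\pi_{\le t}$ avoids $T_i$ by $(*)$, so Lemma 2 gives $c_i(\eta)\ge c_i(\pi_{\ge t})$. Prefixing $h$ adds the same amount to both sides.

It remains to choose the maps $f_j$ so that (A) holds.

**Shortest-path.** For each $j<k$, take a path of least weight from $x_j$ to $x_{j+1}$ inside $Z_j$. After deleting cycles it repeats no vertex, so we can let $f_j$ follow it. All other values are arbitrary. Then $\rho$ reaches every level, and no tolerated play reaches a level with less weight. By $(*)$, condition (A) holds and $\rho$ has the same winners as $\pi$.

**Safety.** Let $D_j$ be the set of vertices at which an infinite path inside $Y_j$ starts. Each vertex of $D_j$ has a successor in $D_j$, so we can choose $f_j$ with $f_j(D_j)\subseteq D_j$. Any tolerated play $\xi$ eventually stays at some level $j$. Then $x_j\in D_j$, so $\rho$ never goes beyond level $j$. By $(*)$, every target met by $\rho$ is met by $\xi$. This is (A).

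In both cases Lemma 3 gives an equilibrium with $|I|(k+2)$ states, as required.

### 4.2 Büchi and co-Büchi games

Let $Z$ be a set in which every vertex has a successor in $Z$, and let $A_1,\dots,A_m$ be sets of vertices, called *goals*. The *tour* of these goals in $Z$ is the following machine, with states $1,\dots,m$ and initial state $1$. On reading $v\in Z$ in state $j$, it advances cyclically to the next state if $v\in A_j$, and otherwise stays. It then recommends a successor of $v$ in $Z$ that is nearest to the goal of its new state. Distance is the number of edges of a shortest path inside $Z$, and may be infinite.

Suppose the tour is in state $j$ after reading $v$, and some path of positive length inside $Z$ leads from $v$ to $A_j$. Then the recommended successor has finite distance to $A_j$, and this distance drops at each step. So the recommendations lead to $A_j$, and the state advances.

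We use a tour with a nonempty set $Z\subseteq P$, chosen below. Take a path $u_0\dots u_p$ inside $P$, without repeated vertices, from $u_0=v_0$ to some $u_p\in Z$. The guide has two parts.

- It starts with states $s_0,\dots,s_{p-1}$. State $s_a$ has zone $\{u_a\}$, recommends $u_{a+1}$ and passes to $s_{a+1}$.
- It then runs the tour, whose initial state is $s_p$. All states of the tour have zone $Z$.

Every tolerated play lies in $P$ and eventually stays in $Z$.

**Condition (B) follows from (A).** A tolerated history $h$ ends in some $v_t$. Costs do not depend on finite prefixes, so Lemma 2 and (A) give
$$c_i(h\cdot\eta)=c_i(\eta)\ge c_i(\pi_{\ge t})=c_i(\pi)\ge c_i(\rho).$$

It remains to choose $Z$ and the goals so that (A) holds.

**Büchi.** Let $Z$ be the vertex set of a suffix of $\pi$ that avoids the targets of all losers of $\pi$. These players then lose every tolerated play. The goals are the targets of the winners of $\pi$, or the single goal $Z$ if there are no winners. From each vertex of $Z$, the suffix supplies a path of positive length to each goal. So $\rho$ visits every goal infinitely often. Hence $\rho$ has the same winners as $\pi$, and (A) holds.

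**Co-Büchi.** Among the plays inside $P$ that are won by all winners of $\pi$, choose one whose set $W$ of winners is maximal under inclusion. Let $Z$ be the vertex set of a suffix of this play that avoids $T_i$ for all $i\in W$. Use the single goal $Z$. Every tolerated play, including $\rho$, is won by all of $W$ and, by maximality, by nobody else. Hence (A) holds.

Now apply Lemma 3 and delete unreachable states. Each of $s_0,\dots,s_{p-1}$ is reached by reading just one sequence of vertices, so it is paired with just one blamed player. At most $p+|I|(m+1)$ states remain, which is a finite number. We have $m\le n$ for Büchi, $m=1$ for co-Büchi, and $p<|V|$ when $V$ is finite. This gives both bounds.

### 4.3 The sharper count for reachability

Section 4.1 already covers reachability games, with $|I|(k+2)$ states. To obtain $|I|\max(1,k)$, take as guide the tour of $\{x_1\},\dots,\{x_k\}$ in $P$, with all zones equal to $P$. If $k=0$, use the single goal $P$. Since $\pi$ leads from each $x_j$ to $x_{j+1}$, the outcome $\rho$ visits $x_0,\dots,x_k$. It also stays in $P$, so it has the same winners as $\pi$.

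Use the machine of Lemma 3 on the states $Q\times I$ only, with rule 2 replaced as follows: on reading $v\notin P$ in state $(q,i)$, keep the state and recommend $\tau_i(v)$.

Suppose that a loser $i$ has an $i$-play that visits some $z\in T_i$. Then $z\notin P$. Let $u$ be the last vertex in $P$ before this visit. Recommendations at vertices of $P$ lie in $P$, so $u\in V_i$. The machine therefore blames $i$ and follows $\tau_i$ until $z$. So the part of the play from $u$ to $z$ extends to a $\tau_i$-path won by $i$, contradicting Lemma 2.

This completes the proof of Theorem 1. ∎

## 5. Two complements

Lemma 2 also gives a linear bound for safety games. We use Main's choice of outcome [6] with a smaller machine.

**Proposition 4.** *In the safety case of Theorem 1, memory $2\ell+1\le 2n+1$ suffices.*

*Proof.* Let $N$ be least such that $v_N$ has an edge to some $v_s$ with $s\le N$, and put $\rho=v_0\dots v_{s-1}(v_s\dots v_N)^\omega$. If there is no such index, put $N=\infty$ and $\rho=\pi$. By minimality, the vertices $v_t$ with $t\le N$ are distinct. Each loser $i$ of $\rho$ also loses $\pi$, which first meets $T_i$ at some time $e_i\le N$.

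The machine has an initial state $\mathsf{free}$, and states $\mathsf{watch}_i$ and $\mathsf{punish}_i$ for each loser $i$ of $\rho$. Call a step *regular* if it reads $v_t$ with $t\le N$ in state $\mathsf{free}$, or $v_t$ with $t\le e_i$ in state $\mathsf{watch}_i$.

- A regular step recommends the successor of $v_t$ on $\rho$. It passes to $\mathsf{watch}_j$ if $v_t$ belongs to a loser $j$ of $\rho$ with $t<e_j$, and to $\mathsf{free}$ otherwise.
- Every other step from $\mathsf{watch}_i$, and every step from $\mathsf{punish}_i$, follows $\tau_i$ and passes to $\mathsf{punish}_i$.

The remaining steps are arbitrary. The outcome is $\rho$.

Consider an $i$-play, where $i$ loses $\rho$. Its first step is regular. Suppose it makes a regular step at $v_t$ with $t<e_i$. If $v_t\notin V_i$, the next step is regular, at $v_{t+1}$. If $v_t\in V_i$, there are two possibilities. Either punishment begins, and $i$ loses by Lemma 2. Or the next step is regular, at some $v_{t'}$ with $t'\le e_i$, and then $t'>t$ because $t<N$. So a play that is not punished first reaches $v_{e_i}\in T_i$. In all cases $i$ loses. ∎

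For reachability, on the other hand, the product of a counter and a blamed player cannot be avoided.

**Proposition 5.** *For all $k,\ell\ge1$ there is a reachability game with $k+\ell$ players and an equilibrium with parameters $k$ and $\ell$, such that player 1 needs at least $k\ell$ memory states in every equilibrium that is no worse for any player.*

*Proof.* Let $i$ range over $1,\dots,\ell$ and $j$ over $1,\dots,k$. The initial vertex is $a_1$. The edges are
$$a_1\to\dots\to a_\ell\to g,\qquad g\to x_j,\qquad x_j\to a_1\ \ (j<k),\qquad a_i\to d\to y_i,$$
together with loops at $x_k$ and at each $y_i$. Player $k+i$ owns $a_i$, and player 1 owns all other vertices. The targets are $T_j=\{x_j\}$ and $T_{k+i}=\{y_{i'}:i'\ne i\}$.

Visit $x_1,\dots,x_k$ in order, and answer any move $a_i\to d$ by $y_i$. This is an equilibrium with winners $1,\dots,k$ and the stated parameters.

Take any equilibrium in which players $1,\dots,k$ win and player 1 uses a machine. Its outcome reaches $x_k$, so it avoids $d$, and the other players lose. Let $q_{ij}$ be the machine's state just after reading the last $a_i$ before the first visit to $x_j$.

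From $q_{ij}$, reading $d$ must produce the recommendation $y_i$, since otherwise player $k+i$ would gain by moving to $d$. So the state $q_{ij}$ determines $i$. From the same state, reading $a_{i+1}\dots a_\ell\, g$ produces $x_j$, so the state also determines $j$. The $k\ell$ states $q_{ij}$ are therefore distinct. ∎

Since $k+\ell\le n$ in reachability games, Theorem 1 and Proposition 5 show that for $n\ge4$ the worst-case memory needed to match or improve an equilibrium is exactly $\lfloor n^2/4\rfloor$.

## References

[1] M. Alluwaym, J. C. A. Main and S. Schewe. Simple Nash equilibria for qualitative multiplayer games. MFCS 2026, LIPIcs 386, article 85. arXiv:2607.07151.

[2] T. Brihaye, V. Bruyère and J. De Pril. On equilibria in quantitative games with reachability/safety objectives. arXiv:1205.4889.

[3] T. Brihaye, J. De Pril and S. Schewe. Multiplayer cost games with simple Nash equilibria. LFCS 2013. arXiv:1210.3548.

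[4] E. Grädel and I. Walukiewicz. Positional determinacy of games with infinitely many priorities. *Logical Methods in Computer Science*, 2006. arXiv:cs/0610035.

[5] J. W. Friedman. A non-cooperative equilibrium for supergames. *Review of Economic Studies* 38 (1971), 1–12.

[6] J. C. A. Main. Arena-independent memory bounds for Nash equilibria in reachability games. STACS 2024, LIPIcs 289, 50:1–50:18. Extended version, including safety and co-Büchi games: arXiv:2310.02142.

[7] P. Ohlmann. Characterizing positionality in games of infinite duration over infinite graphs. *TheoretiCS*, 2023. arXiv:2205.04309.
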